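\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\nh}{\nabla_{\mathrm h}}
\newcommand{\Dh}{\Delta_{\mathrm h}}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Gevrey solutions of the anisotropic Navier--Stokes system]{A short proof of global Gevrey regularity for the 3D anisotropic Navier--Stokes system in a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Xu and Zhang proved that the Navier--Stokes system with horizontal viscosity in a strip has a global solution for small data of Gevrey class $\sigma$ in the vertical variable, that this solution becomes Gevrey regular in all variables up to the boundary, and that its radius in the unbounded horizontal direction is at least of order $\sqrt{t|\ln t|}$ for small times. We derive all three results from one energy estimate with a tangential Fourier weight, followed by two short inductions. No boundary integral and no estimate of the pressure occurs. The argument also lowers the horizontal Gevrey index when $\sigma>7/2$ and removes the extra boundary conditions from the radius estimate.
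\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega=\,]0,1[\,\times\mathbb R^2$ and $\Dh=\partial_1^2+\partial_2^2$. This paper concerns the problem
\begin{equation}\label{ANS}
\left\{
\begin{aligned}
&\partial_tu+u\cdot\nabla u-\Dh u+\nabla p=0,\quad \dv u=0\quad\text{in }\mathbb R_+\times\Omega,\\
&u|_{\partial\Omega}=0,\quad u|_{t=0}=u_0,
\end{aligned}
\right.
\end{equation}
for the velocity $u$ and the pressure $p$ of a fluid without vertical viscosity, a model which comes from geophysics \cite{Ped}. It presents two obstacles: the dissipation does not control the derivative in $u_3\partial_3u$, and $\partial_1$ does not preserve the boundary condition. The well-posedness theory in $\mathbb R^3$ goes back to Chemin, Desjardins, Gallagher and Grenier \cite{CDGG}, and critical spaces were reached by Paicu \cite{Pai}. Paicu and Raugel \cite{PR} treated a cylinder with the no-slip condition on its lateral boundary.

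With the full Laplacian, solutions become analytic at once. Foias and Temam \cite{FT} showed this on the torus by inserting an exponential Fourier weight in the energy. Analyticity up to a boundary was established by Komatsu \cite{Kom} and Giga \cite{Gig}, and later through energy estimates by Camliyurt, Kukavica and Vicol \cite{CKV1,CKV2}. Lower bounds of order $\sqrt{t|\ln t|}$ for the radius of analyticity were found by Herbst and Skibsted \cite{HS}; see also Chemin, Gallagher and Zhang \cite{CGZ}.

For the anisotropic system in $\mathbb R^3$ and data analytic in $x_3$, Liu and Zhang \cite{LZ} obtained analyticity in space, and Fujii and Li \cite{FL} in space and time. The work closest to ours is that of Li, Xu and Zhang \cite{LXZ}, who treated \eqref{ANS} with data of any Gevrey class in $x_3$. Their energy contains normal derivatives, so that integration by parts leaves boundary integrals, some of which involve the pressure. This scheme is then run again, with new weights, for the regularity in $t$, in $x_2$, in both variables, and for the radius at small times.

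Our purpose is to give a simpler proof of the three theorems of \cite{LXZ}. We test the equation only against divergence-free fields which satisfy the boundary condition, and we use one family of weights for all three theorems. The normal derivatives are recovered afterwards from the equation. This costs vertical derivatives, which in a Gevrey class are paid for by a small loss of radius.

\medskip
\noindent\textbf{Notations.}
\begin{enumerate}
\item We write $\norm\cdot$ and $(\cdot,\cdot)$ for the norm and the inner product of $L^2(\Omega)$, and $\nh=(\partial_1,\partial_2)$, $\nabla'=(\partial_2,\partial_3)$.
\item The Fourier transform in $(x_2,x_3)$ is $\hat g(x_1,\xi)$, with $\xi=(\xi_2,\xi_3)$, and $|\hat g(\xi)|_q$ is the norm of $\hat g(\cdot,\xi)$ in $L^q(0,1)$. A function of $\xi$ is identified with the \emph{tangential multiplier} that it defines. We put $\Lambda=\jb\xi=(1+|\xi|^2)^{1/2}$.
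\item $\mathcal H$ is the $L^2$ closure of the divergence-free fields in $C_c^\infty(\Omega)$, that is, the space of divergence-free $L^2$ fields with zero normal trace. The orthogonal projection onto $\mathcal H$ is $\PP$. It commutes with tangential multipliers and is bounded on $H^1$.
\end{enumerate}

\begin{definition}[\cite{LXZ}]
For $\rho>0$, $\sigma\ge1$ and $k\in\mathbb Z_+$, the space $G_{\rho,\sigma,k}$ is given by the norm
\[
\norm g_{G_{\rho,\sigma,k}}^2=\sum_{n\ge0}L_{\rho,n}^2\norm{\partial_3^ng}_{H^k}^2,\qquad L_{\rho,n}=\frac{\rho^{n+1}(n+1)^{6+2\sigma}}{(n!)^\sigma}.
\]
\end{definition}

We call $u_0$ \emph{compatible} if $\dv u_0=0$ and if $u$ and $\partial_tu$ vanish on the boundary at the initial time:
\begin{equation}\label{comp}
u_0\in H^1_0(\Omega),\qquad v_0\stackrel{\rm def}{=}\PP(\Dh u_0-u_0\cdot\nabla u_0)\in H^1_0(\Omega).
\end{equation}

\begin{theorem}[Global well-posedness]\label{T1}
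Let $\sigma\ge1$ and $0<\rho<\rho_0$. There are $\eps_0,C_0>0$ with the following property. If $u_0$ is compatible and $\eps\stackrel{\rm def}{=}\norm{u_0}_{G_{\rho_0,\sigma,5}}\le\eps_0$, then \eqref{ANS} has a unique solution $u\in L^\infty([0,+\infty[;G_{\rho,\sigma,3})$, and
\[
\forall\,t\ge0,\quad\norm{u(t)}_{G_{\rho,\sigma,3}}\le C_0\eps e^{-t}.
\]
\end{theorem}

\begin{theorem}[Regularization effect]\label{T2}
Put $\delta=\max\{1,\frac{\sigma+1}3\}$. There is $C_1\ge1$ such that the solution of Theorem \ref{T1} satisfies, for all $t>0$, $j\in\mathbb Z_+$ and $\alpha\in\mathbb Z_+^3$,
\[
t^{j+\frac{\alpha_2}2}\min\{1,t\}^{\frac{\alpha_1}2}\norm{\partial_t^j\partial^\alpha u(t)}_{H^2}\le\eps e^{-\frac t2}C_1^{j+|\alpha|+1}[(j+\alpha_1+\alpha_3)!]^\sigma(\alpha_2!)^\delta.
\]
\end{theorem}

\begin{theorem}[Refined radius estimate]\label{T3}
For the same solution and $0<t\le1$,
\[
R^\delta_{x_2}(t)\stackrel{\rm def}{=}\sup\Big\{c>0:\sum_{n\ge0}\frac{c^n}{(n!)^\delta}\norm{\partial_2^nu(t)}<+\infty\Big\}\ge\delta^{-\delta}\sqrt{\frac{t|\ln t|}{12}}.
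\]
\end{theorem}

\begin{remark}
With $\rho=\rho_0/2$, these statements contain the three main theorems of \cite{LXZ}. Indeed, $t\le T\min\{1,t\}$ if $t\le T$ and $T\ge1$, and the conclusions of Theorems \ref{T2} and \ref{T3} become weaker when $\delta$ is increased. In \cite{LXZ} the data are small in $G_{\rho_0,\sigma,6}$, the decay is $e^{-t/4}$, the index is $\max\{1,\frac{\sigma+1}3,\frac{2\sigma-1}4\}$, and the radius estimate assumes that $\partial_1^2u_0$ and $\partial_1^4u_0$ vanish on $\partial\Omega$.
\end{remark}

\begin{remark}
Compatibility is assumed in \cite{LXZ} without being written out. Condition \eqref{comp} is the weakest possible reading, because it follows from the existence of a solution in $L^\infty_tH^3$. For such a solution, $\partial_tu=\PP(\Dh u-u\cdot\nabla u)$ is bounded in $H^1$ and has zero trace. By interpolation $u$ is continuous in $H^2$. Hence $\partial_tu(t)\to v_0$ in $L^2$ as $t\to0$, and $v_0\in H^1_0$.
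\end{remark}

\begin{remark}
Several of our tools are borrowed. Exponential weights come from \cite{FT}, and the use of a decreasing radius against a transport term is as in Levermore and Oliver \cite{LO}. Estimating tangential and time derivatives before normal ones is the strategy of \cite{Kom,CKV1,CKV2}. Our inductions use a scale of norms as in the abstract Cauchy--Kowalewski theorem \cite{Nir}. The logarithm in Theorem \ref{T3} comes from balancing an exponential against a power of $t$, as in \cite{HS,CGZ}. The point specific to this paper is the weight \eqref{phi}, together with Lemma \ref{weight}. The only regularity theorem that we quote is the classical estimate \eqref{stokes} for the stationary isotropic Stokes system.
\end{remark}

Section \ref{S2} contains the energy estimate and the proof of Theorem \ref{T1}. Theorem \ref{T2} is proved in Sections \ref{S3} and \ref{S4}, and Theorem \ref{T3} in Section \ref{S5}. Some elementary inequalities are collected in Appendix \ref{App}.

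We assume $0<\eps\le1$. The letter $C$ and the symbol $\lesssim$ refer to constants which depend only on $\sigma,\rho,\rho_0$, unless another dependence is indicated.

\section{Proof of Theorem \ref{T1}: global existence and uniqueness}\label{S2}

\subsection{The weight and statement of the \textit{a priori} estimate}

Let $\mathcal V$ be the space of $w\in\mathcal H$ with $\nh w\in L^2$ and $w|_{\partial\Omega}=0$. Let $A$ be the self-adjoint operator in $\mathcal H$ associated with the closed form $\norm{\nh w}^2$ on $\mathcal V$. Then
\[
\norm{A^{1/2}w}=\norm{\nh w}\ge\pi\norm w\quad(w\in\mathcal V),\qquad Aw=-\PP\Dh w\quad(w\in\mathcal V\cap H^2).
\]
The operator $A$ commutes with translations in $(x_2,x_3)$, hence with tangential multipliers. By de Rham's theorem, \eqref{ANS} amounts to
\begin{equation}\label{eq}
\partial_tu+Au=-\PP\dv(u\otimes u),\qquad u(0)=u_0.
\end{equation}
With the orthogonal projections $\Pi_N=\mathbf 1_{A\le N}\mathbf 1_{\Lambda\le N}$, we approximate \eqref{eq} by
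\begin{equation}\label{app}
\partial_tu_N+Au_N=-\Pi_N\PP(u_N\cdot\nabla u_N),\qquad u_N(0)=\Pi_Nu_0.
\end{equation}
On $\Pi_N\mathcal H$ the operator $A$ is bounded and $\norm{\Lambda^2w}_{H^1}\le C_N\norm w$. By Lemma \ref{prod} below, \eqref{app} is therefore an ordinary differential equation in this space. Its solution is global, since $\norm{u_N}$ does not increase.

Fix $a>0$ and $\theta_0\in\,]1,2]$ such that
\begin{equation}\label{a}
\sigma\rho^{1/\sigma}<a<\theta_0a<\sigma\rho_0^{1/\sigma}.
\end{equation}
For a parameter $K\ge1$, define
\begin{equation}\label{phi}
\varphi(t,\xi)=\max\big\{K,\ a|\xi_3|^{1/\sigma},\ (b|\xi_2|)^{1/\delta}\big\},\qquad b=b(t)=\sqrt{Kt/2}.
\end{equation}
Theorems \ref{T1} and \ref{T2} use $K=1$, and Theorem \ref{T3} uses $K$ of order $|\ln t|$. No constant below depends on $K$ or $N$.

\begin{proposition}[\textit{A priori} estimate]\label{main}
There is $\eps_*>0$ such that, if $K\ge1$ and $0<T\le+\infty$ satisfy
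\begin{equation}\label{small}
\eps e^{3K}\min\{1,\sqrt T\}\le\eps_*,
\end{equation}
then
\[
\sup_{0\le t\le T}e^t\norm{\Lambda^4e^\varphi u_N}_{H^1}+\norm{e^t\Lambda^4e^\varphi Au_N}_{L^2(0,T;L^2)}\lesssim\eps e^{2K}.
\]
\end{proposition}

\subsection{Technical lemmas}

From now on $\xi=\eta+\zeta$, and we omit the variable $t$ in $\varphi$.

\begin{lemma}\label{weight}
We have $\varphi(\xi)\le\varphi(\eta)+\varphi(\zeta)$ and $0\le\partial_t\varphi\le\xi_2^2/4$. Moreover,
\begin{equation}\label{key}
|\zeta_3|\min\{1,|\varphi(\xi)-\varphi(\zeta)|\}\lesssim\jb\eta^2\Big(\varphi(\xi)^{\frac12}\varphi(\zeta)^{\frac12}+b^3\jb{\xi_2}\jb{\zeta_2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Each entry of \eqref{phi} is subadditive, and so is their maximum. The derivative $\partial_t\varphi$ vanishes unless the maximum is the third entry. In that case $K\varphi\le\varphi^{2\delta}=Kt\xi_2^2/2$, so that $\partial_t\varphi=\varphi/(2\delta t)\le\xi_2^2/4$.

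Inequality \eqref{key} is clear if $|\zeta_3|\le2|\eta_3|$. Otherwise $\frac12\le\xi_3/\zeta_3\le\frac32$, and we change one variable at a time. First,
\[
|\zeta_3|\,|\varphi(\xi)-\varphi(\xi_2,\zeta_3)|\lesssim|\eta_3|\,|\zeta_3|^{1/\sigma}\lesssim|\eta_3|\,\varphi(\xi)^{\frac12}\varphi(\zeta)^{\frac12}.
\]
Next, let $h=\max\{K,a|\zeta_3|^{1/\sigma}\}\ge1$. The function $y\mapsto\max\{h,(b|y|)^{1/\delta}\}$ is constant for $b|y|\le h^\delta$, and its Lipschitz constant is at most $bh^{1-\delta}$. Thus $\varphi(\xi_2,\zeta_3)=\varphi(\zeta)$ unless $h^\delta\le b\max\{|\xi_2|,|\zeta_2|\}$. In the latter case, since $|\zeta_3|\lesssim h^\sigma$ and $\sigma+1-\delta\le2\delta$,
\[
|\zeta_3|\,|\varphi(\xi_2,\zeta_3)-\varphi(\zeta)|\lesssim b|\eta_2|h^{2\delta}\le b^3|\eta_2|\max\{|\xi_2|,|\zeta_2|\}^2.
\]
The last square is $\lesssim\jb\eta\jb{\xi_2}\jb{\zeta_2}$, because $\xi_2-\zeta_2=\eta_2$.
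\end{proof}

We shall use two elementary facts. The first is $|\hat g|_\infty\lesssim|\hat g|_2+|\partial_1\hat g|_2$, where $|\hat g|_2$ can be dropped if $g|_{\partial\Omega}=0$. The second is Young's inequality in $\mathbb R^2$:
\begin{equation}\label{young}
\norm{F*G}_{L^2}\le\norm F_{L^1}\norm G_{L^2}\lesssim\norm{\jb\cdot^2F}_{L^2}\norm G_{L^2}.
\end{equation}

\begin{lemma}\label{prod}
Let $r\ge2$, $s\ge0$ and $W=\Lambda^re^{s\varphi}$. For $k=1,2$,
\[
\norm{W(fg)}\le C_r\norm{Wf}_{H^1}\norm{Wg},\qquad\norm{W(fg)}_{H^k}\le C_r\norm{Wf}_{H^k}\norm{Wg}_{H^k}.
\]
\end{lemma}

\begin{proof}
We have $W(\xi)\le C_r(\jb\eta^r+\jb\zeta^r)e^{s\varphi(\eta)}e^{s\varphi(\zeta)}$. Bound $|\widehat{fg}|_2$ by a multiple of $|\hat f|_\infty*|\hat g|_2$ and apply \eqref{young}, placing in $L^1$ the factor which does not carry the power $r$. This gives the first inequality. The second follows by Leibniz's formula.
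\end{proof}

\subsection{Proof of Proposition \ref{main}}

We drop the index $N$. Let $\theta:[0,T]\to[1,\theta_0]$ be a decreasing $C^1$ function, to be chosen in Step 3. Put $m=e^{\theta\varphi}$, $U=\Lambda^4mu$, $Z=\Lambda U$, and
\[
E^2=\norm Z^2+\norm{A^{1/2}U}^2,\qquad D^2=\norm{A^{1/2}Z}^2+\norm{AU}^2,\qquad Y=\norm{\varphi^{1/2}Z}.
\]
Then $E$ is equivalent to $\norm U_{H^1}$, and $D\ge\pi E$.

\smallskip
\textit{Step 1.} Apply $\Lambda^4m$ to \eqref{app} and take the inner product with $(\Lambda^2+A)U$, which belongs to $\Pi_N\mathcal H$. By Lemma \ref{weight}, $\partial_t(\theta\varphi)\le-|\theta'|\varphi+\xi_2^2/2$. Since $\norm{\partial_2w}\le\norm{A^{1/2}w}$, the term $\xi_2^2/2$ contributes at most $D^2/2$. Hence
\[
\tfrac12(E^2)'+\tfrac12D^2+|\theta'|Y^2\le\norm{\Lambda^4m(u\cdot\nabla u)}\,D+|I|,\qquad I=\big(\Lambda^5m(u\cdot\nabla u),Z\big).
\]
The first term on the right is $\lesssim E^2D$ by Lemma \ref{prod}.

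\smallskip
\textit{Step 2.} We subtract $(u\cdot\nabla Z,Z)=0$ from $I$. Up to a normalizing constant,
\[
I=\int_0^1\!\!\iint\big[\jb\xi^5m(\xi)-\jb\zeta^5m(\zeta)\big]\big(\hat u(\eta)\cdot\widehat{\nabla u}(\zeta)\big)\cdot\overline{\hat Z(\xi)}\,d\eta\,d\zeta\,dx_1.
\]
Write the bracket as $(\jb\xi^5-\jb\zeta^5)m(\xi)+\jb\zeta^5(m(\xi)-m(\zeta))$. By the mean value theorem and the subadditivity of $\varphi$,
\begin{align*}
|\jb\xi^5-\jb\zeta^5|\,m(\xi)&\lesssim\big(\jb\eta\jb\zeta^4+\jb\eta^5\big)m(\eta)m(\zeta),\\
|m(\xi)-m(\zeta)|&\le2\,m(\eta)m(\zeta)\min\{1,|\varphi(\xi)-\varphi(\zeta)|\}.
\end{align*}
In the second part of the bracket we separate $\nh$ from $\partial_3$. This gives $|I|\lesssim I_1+I_2+I_3$, where
\begin{align*}
I_1&=\iint\big(\jb\eta\jb\zeta^4+\jb\eta^5\big)m(\eta)m(\zeta)\,|\hat u(\eta)|_2\,|\widehat{\nabla u}(\zeta)|_2\,|\hat Z(\xi)|_\infty,\\
I_2&=\iint m(\eta)|\hat u(\eta)|_\infty\,|\widehat{\nh Z}(\zeta)|_2\,|\hat Z(\xi)|_2,\\
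I_3&=\iint m(\eta)|\hat u(\eta)|_\infty\,|\zeta_3|\min\{1,|\varphi(\xi)-\varphi(\zeta)|\}\,|\hat Z(\zeta)|_2\,|\hat Z(\xi)|_2.
\end{align*}
By \eqref{young}, $I_1\lesssim\norm Z\,\norm{\nabla U}\,\norm{\partial_1Z}\lesssim E^2D$. Furthermore,
\[
\int\jb\eta^2m(\eta)|\hat u(\eta)|_\infty\,d\eta\lesssim\norm{\partial_1U}\le E.
\]
Hence $I_2\lesssim E^2D$, and \eqref{key} gives $I_3\lesssim E(Y^2+b^3D^2)$. Altogether, with $C_2$ independent of the choice of $\theta$,
\begin{equation}\label{ode}
\tfrac12(E^2)'+\tfrac12D^2+|\theta'|Y^2\le C_2\big(E^2D+EY^2+b^3ED^2\big).
\end{equation}

\smallskip
\textit{Step 3.} We have $\varphi(0,\xi)\le K+a|\xi_3|^{1/\sigma}$, and $\Pi_N$ is a contraction which commutes with $A$ and with the weights. By \eqref{a} and Lemma \ref{equiv}, $E(0)\le\mu$ with $\mu=C\eps e^{2K}$. Put $\nu=\min\{1,\sqrt T\}$, so that \eqref{small} gives $e^K\mu\nu\lesssim\eps_*$. Choose
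\[
\theta(t)=\theta_0-2C_2\mu(1-e^{-t}).
\]
For $t\le T$ we have $1-e^{-t}\le\nu$, so $\theta\ge1$ if $\eps_*$ is small.

Suppose that $E\le2\mu e^{-t}$ on an interval $[0,t_1]\subset[0,T]$. On this interval,
\[
C_2E\le|\theta'|,\qquad b^3E\le2K^{\frac32}\mu t^{\frac32}e^{-t}\le2e^K\mu\nu\lesssim\eps_*,\qquad\int_0^{t_1}E^2dt\le4\mu^2\nu^2\lesssim\eps_*^2.
\]
For small $\eps_*$, the last two terms of \eqref{ode} are thus at most $|\theta'|Y^2+D^2/8$. The first is at most $D^2/8+CE^4$. Since $D^2\ge8E^2$, we obtain
\[
(e^{2t}E^2)'+\tfrac14e^{2t}D^2\le CE^2\cdot e^{2t}E^2.
\]
Gronwall's lemma yields, again for small $\eps_*$,
\[
e^{2t}E(t)^2+\tfrac14\int_0^te^{2t'}D^2dt'\le2\mu^2\quad\text{on }[0,t_1].
\]
This improves the assumed bound, so by continuity it holds on all of $[0,T]$. As $\theta\ge1$, the proposition follows.\qed

\subsection{Completing the proof of Theorem \ref{T1}}

Let $\eps_0\le e^{-3}\eps_*$, so that \eqref{small} holds for $K=1$ and $T=+\infty$. Proposition \ref{main}, Lemma \ref{prod} and \eqref{app} give, uniformly in $N$,
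\begin{equation}\label{base}
\norm{e^t\Lambda^4e^\varphi u_N}_{L^\infty_tH^1}+\norm{e^t\Lambda^4e^\varphi\partial_tu_N}_{L^2_tL^2}\lesssim\eps.
\end{equation}
By the theorems of Rellich and Arzel\`a--Ascoli, a subsequence converges in $L^2_{\rm loc}(\overline\Omega)$, locally uniformly in $t\ge0$. Since $\Pi_N$ tends strongly to the identity, the limit $u$ solves \eqref{eq}. By weak lower semicontinuity, $u$ satisfies \eqref{base}. It also satisfies Proposition \ref{main} for every pair $(K,T)$ obeying \eqref{small}, because $u_N$ does not depend on this pair.

Until Section \ref{S5} we take $K=1$, and we write
\[
\norm g_{s,k}=\norm{\Lambda^2e^{s\varphi(t)}g}_{H^k},\qquad0\le s\le1.
\]
The notation $\norm g_{L^q_{s,k}}$ stands for the $L^q$ norm of $\norm{g(t)}_{s,k}$ on the time interval under consideration. As $\delta\le\sigma$, the definition of $\varphi$ gives
\begin{equation}\label{cost}
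|\xi_3|\lesssim\varphi^\sigma,\qquad\sqrt t\,|\xi_2|\lesssim\varphi^\delta,\qquad\min\{1,\sqrt t\}\Lambda\lesssim\varphi^\sigma.
\end{equation}
To pass from $H^1$ to $H^3$ we need two linear estimates.

\begin{lemma}\label{lin}
Let $\ell\in\{0,1\}$ and $W=\Lambda^re^{s\varphi}$, with $r\ge0$ and $0\le s\le1$. Suppose that $\partial_tz+Az=g$ on $[\tau,T]$, in the sense that each $\Pi_Nz$ is absolutely continuous and solves the projected equation. Then
\[
\norm{e^tA^{\frac\ell2}Wz}_{L^\infty_tL^2}+\norm{e^tA^{\frac{\ell+1}2}Wz}_{L^2_tL^2}\lesssim e^\tau\norm{A^{\frac\ell2}Wz(\tau)}+\norm{e^tA^{\frac{\ell-1}2}Wg}_{L^2_tL^2}
\]
whenever the right side is finite. If $g=\PP\dv G$, then $\norm{A^{-\frac12}Wg}\lesssim\norm{\Lambda WG}$.
\end{lemma}

\begin{proof}
Let $X=A^{\ell/2}W\Pi_Nz$. Using $\partial_t\varphi\le\xi_2^2/4$ as in Step 1 above, we get
\[
\frac d{dt}\norm X^2+\norm{A^{1/2}X}^2\le2\norm{A^{\frac{\ell-1}2}Wg}^2.
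\]
Multiply by $e^{2t}$, use $A\ge\pi^2>2$, integrate, and let $N\to\infty$. The last assertion follows by duality from $|(\dv WG,w)|\le\norm{WG}\norm{\nh w}+\norm{\partial_3WG}\norm w$ for $w\in\mathcal V$.
\end{proof}

We recall the regularity theorem for the stationary Stokes system. If $k\in\{0,1\}$, if $w\in H^1_0(\Omega)$ is divergence-free, and if $-\Delta w+\nabla q=f\in H^k(\Omega)$ for some distribution $q$, then
\begin{equation}\label{stokes}
\norm w_{H^{k+2}}\lesssim\norm f_{H^k}+\norm w_{H^1}.
\end{equation}
This is the local interior and boundary estimate \cite[Sections IV.4 and IV.5]{Gal}, summed over unit boxes.

\begin{lemma}\label{ell}
Let $k\in\{0,1\}$ and $0\le s<s'\le1$. If $Aw=g+\PP\dv G$, then
\[
\norm w_{s,k+2}\le C_{s,s'}\big(\norm g_{s,k}+\norm G_{s,k+1}+\norm w_{s',1}\big).
\]
\end{lemma}

\begin{proof}
With $W=\Lambda^2e^{s\varphi}$, there is $q$ such that $-\Delta Ww+\nabla q=W(g+\dv G-\partial_3^2w)$. Apply \eqref{stokes} and note that $\xi_3^2\le C_{s,s'}e^{(s'-s)\varphi}$.
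\end{proof}

The field $v=\partial_tu$ satisfies, in the sense of Lemma \ref{lin},
\begin{equation}\label{eqv}
\partial_tv+Av=-\PP\dv(u\otimes v+v\otimes u),\qquad v(0)=v_0.
\end{equation}
By \eqref{comp}, $v_0\in\mathcal V$. By Lemmas \ref{prod} and \ref{equiv}, $\norm{v_0}_{1,1}\lesssim\norm{u_0}_{1,3}+\norm{u_0}_{1,2}^2\lesssim\eps$ at $t=0$. We apply Lemma \ref{lin} twice, with $s=1$.

First, \eqref{base} and Lemma \ref{prod} bound $e^t\Lambda^4e^\varphi(u\otimes v)$ in $L^2_tL^2$. The case $\ell=0$, $r=3$ then bounds $e^t\Lambda^3e^\varphi\nh v$ in $L^2_tL^2$, and hence $e^tv$ in $L^2_{1,1}$, by $C\eps$. Second, by Lemma \ref{prod} again, $e^t$ times the right side of \eqref{eqv} is now bounded in $L^2_{1,0}$. The case $\ell=1$, $r=2$, together with \eqref{eqv}, gives
\begin{equation}\label{vbase}
\norm{e^t\nh v}_{L^\infty_{1,0}}+\norm{e^tv}_{L^2_{1,1}}+\norm{e^t\partial_tv}_{L^2_{1,0}}\lesssim\eps.
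\end{equation}

Fix $s<1$ with $sa>\sigma\rho^{1/\sigma}$. By \eqref{vbase} and \eqref{cost}, $\norm v_{s,1}\lesssim\eps e^{-t}$. Apply Lemma \ref{ell} to $Au=-v-\PP\dv(u\otimes u)$ with $s'=1$, first for $k=0$ and then for $k=1$, and estimate $u\otimes u$ by Lemma \ref{prod}. We obtain $\norm u_{s,2}\lesssim\eps e^{-t}$, and then $\norm u_{s,3}\lesssim\eps e^{-t}$. This holds for almost every $t$, hence for every $t$ since $u$ is continuous in $L^2$. By Lemma \ref{equiv}, it implies the estimate of Theorem \ref{T1}.

Finally, if $\tilde u$ is another solution in $L^\infty_tH^3$, then $\frac d{dt}\norm{u-\tilde u}^2\le2\norm{\nabla u}_{L^\infty}\norm{u-\tilde u}^2$. Hence $\tilde u=u$.\qed

\section{Proof of Theorem \ref{T2}: smoothing effect for the time variable}\label{S3}

The inductions of this section and the next use the numbers
\[
M_n(d)=\frac{(n!)^\sigma}{(n+1)^2d^{\sigma n}},\qquad0<d\le1.
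\]
Their properties are stated in Lemma \ref{maj}. The main one is that a factor $\varphi^\sigma$ turns $M_n$ into $M_{n+1}$.

\begin{proposition}\label{time}
If $\eps_0$ is small enough, then for all $t>0$ and $j\ge0$,
\[
\norm{t^j\partial_t^ju}_{\frac12,3}\le\eps e^{-\frac t2}C^{j+1}(j!)^\sigma.
\]
\end{proposition}

\begin{proof}
\textit{Step 1 (Smoothness for $t>0$).} In this step, all spaces are local in $t>0$ and carry every weight $\Lambda^re^{s\varphi}$ with $s<1$. Suppose that $\partial_t^iu\in L^\infty_tH^1$ for $i\le j$, and that $z=\partial_t^{j+1}u\in L^2_tL^2$. For $j=0$ this follows from \eqref{base} and \eqref{cost}. We repeat the proof of \eqref{vbase} for the equation
\[
\partial_tz+Az=-\PP\dv G,\qquad G=\partial_t^{j+1}(u\otimes u),
\]
after multiplying $z$ by a cutoff in time. Lemma \ref{prod} gives $G\in L^2_tL^2$, so Lemma \ref{lin} with $\ell=0$ gives $z\in L^2_tH^1$. Then $G\in L^2_tH^1$, and the case $\ell=1$ gives $z\in L^\infty_tH^1$ and $\partial_tz\in L^2_tL^2$. By induction, all time derivatives of $u$ belong to $L^\infty_tH^1_0$.

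\smallskip
\textit{Step 2 (Induction).} We work on $[\tau,T]$, where $0<\tau<T<+\infty$; no constant will depend on $\tau$ or $T$. Write $g^{[j]}=(t-\tau)^j\partial_t^jg$ and $y=\partial_tv$, and set
\[
\mathcal N_j(s)=\norm{e^t\nh v^{[j]}}_{L^\infty_{s,0}}+\norm{e^t\nh v^{[j]}}_{L^2_{s,0}}+\norm{e^ty^{[j]}}_{L^2_{s,0}}.
\]
This is finite for $s<1$ by Step 1. By \eqref{vbase}, $\mathcal N_0\le C_3\eps$. We claim that, for a suitable $B\ge1$,
\begin{equation}\label{ind1}
\mathcal N_j(1-d)\le C_3\eps B^jM_j(d)\quad\text{for all }j\ge0,\ 0<d\le1.
\end{equation}
Let $j\ge1$ and assume this for smaller indices. Below $s=1-d$, and the implicit constants are independent of $B$. From \eqref{eqv},
\begin{gather*}
(\partial_t+A)v^{[j]}=jy^{[j-1]}+F_j,\qquad v^{[j]}(\tau)=0,\qquad y^{[j]}=F_j-Av^{[j]},\\
F_j=-\PP\dv\sum_{i=0}^j\binom ji\big(u^{[j-i]}\otimes v^{[i]}+v^{[i]}\otimes u^{[j-i]}\big).
\end{gather*}
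Put $p_i=\norm{e^{t/2}u^{[i]}}_{L^\infty_{s,1}}$ and $q_i=\norm{e^{t/2}v^{[i]}}_{L^2_{s,1}}$. Lemma \ref{lin} with $\ell=1$ and Lemma \ref{prod} give
\begin{equation}\label{rec1}
\mathcal N_j\lesssim j\mathcal N_{j-1}+\sum_{i=0}^j\binom jip_{j-i}\,q_i.
\end{equation}
We have $p_0+q_0\lesssim\eps$ by \eqref{base} and \eqref{vbase}. For $1\le i\le j$, we use the identities $u^{[i]}=(t-\tau)v^{[i-1]}$ and $v^{[i]}=(t-\tau)y^{[i-1]}$, and the inequalities
\begin{equation}\label{H1}
\norm w_{s,1}\lesssim\norm{\nh w}_{s,0}+\norm{\varphi^\sigma w}_{s,0}\lesssim\norm{\varphi^\sigma\nh w}_{s,0}\qquad(w\in\mathcal V).
\end{equation}
Since $te^{t/2}\lesssim e^t$, the induction hypothesis and Lemma \ref{maj}(iii) yield
\begin{align*}
p_i&\lesssim\norm{e^t\varphi^\sigma\nh v^{[i-1]}}_{L^\infty_{s,0}}\lesssim\eps B^{i-1}M_i,\\
q_i&\lesssim\mathcal N_i+\norm{e^t\varphi^\sigma y^{[i-1]}}_{L^2_{s,0}}\lesssim\mathcal N_i+\eps B^{i-1}M_i.
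\end{align*}
In particular $q_i\lesssim\eps B^iM_i$ for $i<j$. We insert these bounds in \eqref{rec1} and use Lemma \ref{maj}(i) and (ii), to find
\[
\mathcal N_j\le C\eps\,\mathcal N_j+C\eps B^{j-1}M_j.
\]
This proves \eqref{ind1} when $C\eps_0\le\frac12$ and $C_3B\ge2C$.

\smallskip
\textit{Step 3.} Let $\tau\to0$ and $T\to+\infty$ in the first term of \eqref{ind1}. By \eqref{H1}, Lemma \ref{maj}(iii) and the bound for $p_j$, all with $d=\frac14$,
\[
\norm{t^j\partial_t^ju}_{\frac34,1}+\norm{t^j\partial_t^jv}_{\frac34,1}\le\eps e^{-\frac t2}C^{j+1}(j!)^\sigma.
\]
Bounds of this form are preserved under products in $\norm\cdot_{s,1}$ and in $\norm\cdot_{s,2}$, with a larger $C$. This follows from Leibniz's formula, Lemma \ref{prod} and $\binom ji(i!\,(j-i)!)^\sigma\le(j!)^\sigma$. It remains to apply Lemma \ref{ell}, with $s=\frac12$ and $s'=\frac34$, to
\[
A(t^j\partial_t^ju)=-t^j\partial_t^jv-\PP\dv\big(t^j\partial_t^j(u\otimes u)\big),
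\]
first for $k=0$ and all $j$, then for $k=1$.
\end{proof}

\section{Proof of Theorem \ref{T2}: smoothing effect for all variables}\label{S4}

Put $\kappa=\min\{1,\sqrt t\}$ and $g^{[j,k]}=t^j\kappa^k\partial_t^j\partial_1^kg$.

\begin{proposition}\label{normal}
There are $B_1,B_2\ge1$ such that, for all $t>0$, $j,k\ge0$ and $0<d\le\frac12$,
\[
\norm{u^{[j,k]}}_{\frac12-d,2}\le\eps e^{-\frac t2}B_1^{j+1}B_2^kM_{j+k}(d).
\]
\end{proposition}

\begin{proof}
For $k=0,1$ this follows from Proposition \ref{time}, which fixes $B_1$. For $k\ge2$ we use the vorticity $\omega=\curl u$, which satisfies
\begin{gather*}
\partial_1u=(-\partial_2u_2-\partial_3u_3,\ \omega_3+\partial_2u_1,\ \partial_3u_1-\omega_2),\\
\partial_1^2\omega=\partial_t\omega-\partial_2^2\omega+\curl\dv(u\otimes u).
\end{gather*}
Thus $\partial_1^3u$ is a linear combination, with constant coefficients, of the components of $\nabla\partial_tu$, $\nabla'\nabla^2u$ and $\nabla^2(u\otimes u)$. Applying $\partial_t^j\partial_1^{k-1}$ to this identity, we express $\partial_t^j\partial_1^{k+2}u$ through second derivatives of
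\[
\partial_t^{j+1}\partial_1^{k-2}u,\qquad\nabla'\partial_t^j\partial_1^{k-1}u,\qquad\partial_t^j\partial_1^{k-1}(u\otimes u).
\]
Every other derivative of order at most two of $\partial_t^j\partial_1^ku$ is controlled by the $H^2$ norm of $\Lambda\partial_t^j\partial_1^{k-1}u$. Since $\kappa^2\le t$, $\kappa\le1$ and $\kappa\Lambda\lesssim\varphi^\sigma$, we get
\begin{equation}\label{rec2}
\norm{u^{[j,k]}}_{s,2}\lesssim\norm{u^{[j+1,k-2]}}_{s,2}+\norm{\varphi^\sigma u^{[j,k-1]}}_{s,2}+\norm{(u\otimes u)^{[j,k-1]}}_{s,2}.
\end{equation}
The identities hold in the sense of distributions, so the left side is finite as soon as the right side is.

Take $s=\frac12-d$, and assume the proposition for all $j$ and all smaller values of $k$. We bound the first term on the right of \eqref{rec2} by Lemma \ref{maj}(i), and the second by Lemma \ref{maj}(iii). For the third we use Leibniz's formula, Lemma \ref{prod}, the identity
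\[
\sum_{i+l=n}\binom ji\binom{k-1}l=\binom{j+k-1}n,
\]
and Lemma \ref{maj}(i) and (ii). The three terms add up to at most
\[
C\eps e^{-\frac t2}B_1^{j+2}B_2^{k-1}M_{j+k}(d),
\]
with $C$ independent of $B_2$. The choice $B_2=\max\{1,CB_1\}$ closes the induction.
\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{T2}]
By \eqref{cost} and \eqref{exp},
\[
t^{\frac{\alpha_2}2}|\xi_2|^{\alpha_2}|\xi_3|^{\alpha_3}\le C^{\alpha_2+\alpha_3}\varphi^{\delta\alpha_2}\varphi^{\sigma\alpha_3}\le\tilde C^{\alpha_2+\alpha_3}(\alpha_2!)^\delta(\alpha_3!)^\sigma e^{\varphi/4}.
\]
Combine this with Proposition \ref{normal} for $k=\alpha_1$ and $d=\frac14$, and use $(j+\alpha_1)!\,\alpha_3!\le(j+\alpha_1+\alpha_3)!$.
\end{proof}

\section{Refined Gevrey radius for the variable $x_2$}\label{S5}

\begin{proof}[Proof of Theorem \ref{T3}]
Given $0<T\le1$, take $K=1+\frac16|\ln T|$. Then $\eps e^{3K}\sqrt T=\eps e^3\le\eps_*$, so \eqref{small} holds. Proposition \ref{main}, which is valid for $u$, shows that $e^{\varphi(T)}u(T)\in L^2$ for this value of $K$. By \eqref{phi} and \eqref{exp},
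\[
(b(T)|\xi_2|)^n\le\varphi^{\delta n}\le\delta^{\delta n}(n!)^\delta e^{\varphi}.
\]
Hence $R^\delta_{x_2}(T)\ge\delta^{-\delta}b(T)$. Since $b(T)^2=KT/2\ge T|\ln T|/12$, the theorem follows.
\end{proof}

\appendix
\section{Some elementary inequalities}\label{App}

Raising $(cy/p)^n/n!\le e^{cy/p}$ to the power $p$ gives
\begin{equation}\label{exp}
y^{pn}\le(p/c)^{pn}(n!)^pe^{cy}\qquad(y\ge0,\ \ c,p>0,\ \ n\in\mathbb Z_+).
\end{equation}

\begin{lemma}\label{equiv}
If $0<c<\sigma\rho^{1/\sigma}<c'$, then, with constants depending on $c,c',\rho,\sigma$,
\[
\norm{e^{c|\xi_3|^{1/\sigma}}g}_{H^k}\lesssim\norm g_{G_{\rho,\sigma,k}}\lesssim\norm{e^{c'|\xi_3|^{1/\sigma}}g}_{H^k}.
\]
\end{lemma}

\begin{proof}
By Plancherel's theorem, it suffices to compare the two exponentials with $S=(\sum_nL_{\rho,n}^2\xi_3^{2n})^{1/2}$. Put $y=|\xi_3|^{1/\sigma}$. By \eqref{exp},
\[
L_{\rho,n}|\xi_3|^n\le\rho(n+1)^{6+2\sigma}\big(\rho\sigma^\sigma/c'^\sigma\big)^ne^{c'y},
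\]
and so $S\lesssim e^{c'y}$. Conversely, $y^n/n!\le\rho^{-n/\sigma}(S/\rho)^{1/\sigma}$. Multiplying by $(c/\sigma)^n$ and summing over $n$, we get $e^{cy/\sigma}\lesssim S^{1/\sigma}$.
\end{proof}

\begin{lemma}\label{maj}
The following hold with constants depending only on $\sigma$.
\begin{enumerate}
\item[(i)] $(n+1)M_n(d)\le4M_{n+1}(d)$.
\item[(ii)] $\sum_{i=0}^n\binom niM_i(d)M_{n-i}(d)\lesssim M_n(d)$.
\item[(iii)] Let $0<s_0\le1$. If $\norm g_{s_0-d,k}\le M_n(d)$ for all $0<d\le s_0$, then $\norm{\varphi^\sigma g}_{s_0-d,k}\lesssim M_{n+1}(d)$ for all these $d$. The same is true for the norms of $L^q_{s,k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) is immediate. For (ii), use $\binom ni(i!\,(n-i)!)^\sigma\le(n!)^\sigma$ and $\sum_i(i+1)^{-2}(n-i+1)^{-2}\lesssim(n+1)^{-2}$. For (iii), put $d'=\frac{n+1}{n+2}d$. Then $M_n(d')\le e^\sigma M_n(d)$, and \eqref{exp} gives $\varphi^\sigma\le(\sigma(n+2)/d)^\sigma e^{(d-d')\varphi}$. Therefore
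\[
\norm{\varphi^\sigma g}_{s_0-d,k}\lesssim(n+2)^\sigma d^{-\sigma}M_n(d)\lesssim M_{n+1}(d).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{CKV1} G. Camliyurt, I. Kukavica and V. Vicol, Gevrey regularity for the Navier--Stokes in a half-space, \emph{J. Differential Equations} 265 (2018), 4052--4075.

\bibitem{CKV2} G. Camliyurt, I. Kukavica and V. Vicol, Analyticity up to the boundary for the Stokes and the Navier--Stokes systems, \emph{Trans. Amer. Math. Soc.} 373 (2020), 3375--3422.

\bibitem{CDGG} J.-Y. Chemin, B. Desjardins, I. Gallagher and E. Grenier, Fluids with anisotropic viscosity, \emph{M2AN Math. Model. Numer. Anal.} 34 (2000), 315--335.

\bibitem{CGZ} J.-Y. Chemin, I. Gallagher and P. Zhang, On the radius of analyticity of solutions to semi-linear parabolic systems, \emph{Math. Res. Lett.} 27 (2020); arXiv:2004.03908.

\bibitem{FT} C. Foias and R. Temam, Gevrey class regularity for the solutions of the Navier--Stokes equations, \emph{J. Funct. Anal.} 87 (1989), 359--369.

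\bibitem{FL} M. Fujii and Y. Li, Analyticity in space and time for global solutions to the anisotropic Navier--Stokes equations in the critical $L^p(\mathbb R^3)$ framework, arXiv:2511.20482.

\bibitem{Gal} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{Gig} Y. Giga, Time and spatial analyticity of solutions of the Navier--Stokes equations, \emph{Comm. Partial Differential Equations} 8 (1983), 929--948.

\bibitem{HS} I. Herbst and E. Skibsted, Analyticity estimates for the Navier--Stokes equations, \emph{Adv. Math.} 228 (2011); arXiv:0907.4351.

\bibitem{Kom} G. Komatsu, Global analyticity up to the boundary of solutions of the Navier--Stokes equation, \emph{Comm. Pure Appl. Math.} 33 (1980), 545--566.

\bibitem{LO} C. D. Levermore and M. Oliver, Analyticity of solutions for a generalized Euler equation, \emph{J. Differential Equations} 133 (1997), 321--339.

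\bibitem{LXZ} W.-X. Li, Z. Xu and P. Zhang, Global Gevrey solution of 3D anisotropic Navier--Stokes system in a strip domain, arXiv:2511.15050.

\bibitem{LZ} N. Liu and P. Zhang, Global small analytic solution of 3-D anisotropic Navier--Stokes system, 2024, MR4816041.

\bibitem{Nir} L. Nirenberg, An abstract form of the nonlinear Cauchy--Kowalewski theorem, \emph{J. Differential Geom.} 6 (1972), 561--576.

\bibitem{Pai} M. Paicu, \'Equation anisotrope de Navier--Stokes dans des espaces critiques, \emph{Rev. Mat. Iberoamericana} 21 (2005), 179--235.

\bibitem{PR} M. Paicu and G. Raugel, Anisotropic Navier--Stokes equations in a bounded cylindrical domain, in \emph{Partial Differential Equations and Fluid Mechanics}, London Math. Soc. Lecture Note Ser. 364, Cambridge Univ. Press, 2009.

\bibitem{Ped} J. Pedlosky, \emph{Geophysical Fluid Dynamics}, 2nd ed., Springer, 1987.

\end{thebibliography}

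\end{document}
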